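# A global exponential and an irreducible discriminant for the noncommutative two-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polishchuk proved that the logarithmic derivative identifies the identity component of the invertible group of a smooth irrational rotation algebra, modulo scalars, with the complement of a discriminant hypersurface $\Theta$. We show that this map is inverted by a single entire map, and that $\Theta$ is the reduced, irreducible zero set of an explicit entire function satisfying a sharp Gaussian bound. We determine the exact radius of convergence of Polishchuk's exponential series. We also stratify $\Theta$ by connected manifolds and compute the exact $L^2$-distance from the origin to each stratum.

## 1. Introduction

Fix an irrational $\theta\in(0,1)$ and $\tau\in\mathbb C$ with $\operatorname{Im}\tau<0$. Let $A$ be the algebra of series $\sum_{v\in\mathbb Z^2}a_vU_v$ with rapidly decreasing coefficients, where
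$$U_1U_2=e^{2\pi i\theta}U_2U_1,\qquad U_{(j,k)}=e^{-\pi i\theta jk}U_1^jU_2^k .$$
Let $\operatorname{tr}a$ be the constant coefficient of $a$, let $\|a\|_2^2=\operatorname{tr}(a^*a)$, and let $H=\ker\operatorname{tr}$. Put
$$\iota(j,k)=2\pi i(j\tau+k),\qquad \Lambda=\iota(\mathbb Z^2),\qquad \kappa=4\pi|\operatorname{Im}\tau|.$$
Define the derivation $\delta$ by $\delta U_v=\iota(v)U_v$, and define $\bar\delta$ in the same way using $\bar\tau$. Then $(\delta x)^*=\bar\delta(x^*)$, and $\delta$ is invertible on $H$.

Let $G$ be the identity component of $A^\times$. Set
$$Lx=x^{-1}\delta x,\qquad \partial_a=\delta+[a,\cdot\,],\qquad \Theta=\{a\in H:\dim\ker\partial_a>1\},\qquad \Omega=H\setminus\Theta .$$

### Previously known results

To my knowledge, the best results on these objects are those of Polishchuk [P1]. His main theorem is the following.

**Theorem** ([P1, Thm. 2.6]). *The homomorphism $\operatorname{tr}\circ L$ maps $A^\times$ onto $\Lambda$ with kernel $G$. The set $\Omega$ is open and dense in $H$, and $L$ induces homeomorphisms $A^\times/\mathbb C^*\to\Omega+\Lambda$ and $G/\mathbb C^*\to\Omega$.*

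Three matters are left incomplete there.

* The inverse of $L$ is given by a series for $\|a\|_{\ell^1}<\pi d$, where $d=\min_{(j,k)\ne0}|j\tau+k|$, and under a half-plane condition on the support of $a$ [P1, Thm. 2.2, Prop. 2.3]. No global formula is given.
* A normalized exponential $\operatorname{Exp}_l(\tau,h)\in1+tA[[t]]$ is constructed as a formal series. The lack of a convergence criterion for small $h$ is noted after [P1, Prop. 2.3].
* One has $\Theta=\bigcup_{0<r<1}\mathcal H_r$, where $\mathcal H_r=\mathcal H_{1-r}$ consists of those $a\in H$ for which $\partial_a$ kills an idempotent of trace $r$ [P1, Thm. 2.17]. Polishchuk expects, "in an appropriate sense", that $\mathcal H_\theta$ is irreducible of codimension one, that the other pieces have codimension at least two, and that $\Theta$ is irreducible.

### New results

A map between open subsets of Fréchet spaces is *holomorphic* if it is continuous and holomorphic along complex lines. *Entire* means holomorphic on all of $H$.

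**Theorem A.** *There are entire maps $\Delta:H\to\mathbb C$ and $X,Y:H\to A$, all equal to $1$ at $0$, with the following properties.*

1. *We have $\Theta=\Delta^{-1}(0)$, and for all $a\in H$,*
$$\delta(X(a))=X(a)a,\qquad \delta(Y(a))=-aY(a),\qquad X(a)Y(a)=Y(a)X(a)=\Delta(a).$$
*The map $(v,c,a)\mapsto cU_vX(a)$ is a biholomorphism $\mathbb Z^2\times\mathbb C^*\times\Omega\to A^\times$.*

2. *For every $z\notin\Lambda$, with $a$ acting on the $L^2$-completion of $A$ by left multiplication,*
$$\Delta(a)=\exp\Big(-\frac1{2\kappa}\operatorname{tr}(a\,\bar\delta\delta^{-1}a)\Big)\,{\det}_3\big(1+(\delta+z)^{-1}a\big).$$

3. *We have $|\Delta(a)|\le\exp\big(\|a\|_2^2/(2\kappa)\big)$. Equality holds exactly when $a=Lu$ for a unitary $u$.*

4. *For $h\in A$ and $a=\delta h$,*
$$\operatorname{Exp}_l(\tau,h)=e^{t\operatorname{tr}h}\,\Delta(ta)^{-\theta}X(ta).$$
*The radius of convergence of this series in $A$ is exactly $\inf\{|t|:ta\in\Theta\}$. This is the reciprocal of the spectral radius of $(\delta+z)^{-1}a$.*

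Parts 2 and 4 determine the Taylor series of $X$ explicitly. Thus multiplying Polishchuk's series by the scalar series $\Delta^\theta$ makes it converge everywhere.

For $m\ge1$ put $\Theta_m=\{a\in\Theta:\dim\ker(\delta+a)=m\}$. Write $\{m\theta\}$ for the fractional part.

**Theorem B.**

1. *We have $\Theta=\bigsqcup_{m\ge1}\Theta_m$. Each $\Theta_m$ is a nonempty connected complex submanifold of $H$ of codimension $m$, and $\Theta_m\subset\mathcal H_{\{m\theta\}}\subset\overline{\Theta_m}$.*

2. *The stratum $\Theta_1$ is dense in $\Theta$ and equals $\{a\in\Theta:d\Delta_a\neq0\}$. The set $\Theta$ is irreducible: it is not a union of two proper closed analytic subsets. The ideal of entire functions vanishing on $\Theta$ is prime and is generated by $\Delta$.*

3. *We have $\min_{a\in\Theta_m}\|a\|_2^2=m\kappa$.*

Theorems A(4) and B(3) give the following.

**Corollary C.** *If $\|\delta h\|_2^2<4\pi|\operatorname{Im}\tau|$, then $\operatorname{Exp}_l(\tau,h)$ converges at $t=1$ to an invertible solution of $\delta x=x\,\delta h$. The constant is optimal for every $\theta$ and $\tau$: for some $h$ with $\|\delta h\|_2^2=4\pi|\operatorname{Im}\tau|$, there is no invertible solution.*

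This $L^2$-ball contains Polishchuk's $\ell^1$-ball, since $\|a\|_2\le\|a\|_{\ell^1}$ and $\pi^2d^2\le\frac{2\pi^2}{\sqrt3}|\operatorname{Im}\tau|<\kappa$.

Polishchuk also conjectures versions of his expectations for generic finite-dimensional subspaces $V\subset H$. Section 8 proves the codimension statements and an asymptotic form of irreducibility for such sections. I do not prove that the whole of $\Theta\cap V$ is irreducible for generic $V$ of a fixed dimension.

The methods have classical antecedents. The stratification follows Atiyah and Bott [AB]. The function $\Delta$ is an analogue of Quillen's determinant [Q]; the curvature of the determinant line bundle on the noncommutative torus is computed in [FGK]. Identity (7) below is a form of the Polyakov–Wiegmann identity [PW], and Theorem A(3) uses Donaldson's convexity argument [D]. Theorem B(3) uses the identity behind the Belavin–Polyakov bound of [DKL].

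## 2. Preliminaries

### Analysis

The algebra $A$ is closed under holomorphic functional calculus in its $C^*$-completion. Let $B_k$ be the Banach algebra with norm $\|a\|_{(k)}=\sum(1+|\iota(v)|)^k|a_v|$. Then $A=\bigcap B_k$, the inclusion $B_1\subset B_0$ is compact, and
$$\|u\|_{(k+1)}=\|u\|_{(k)}+\|\delta u\|_{(k)} .$$
This has two consequences.

* For $a,b\in A$, the operator $u\mapsto\delta u+au-ub$ is Fredholm of index zero from $B_1$ to $B_0$. It has the same kernel and cokernel as on $A$.
* *Regularity.* Suppose $u$ is a holomorphic $B_0$-valued map and $\delta u$ is a polynomial in $u$ and holomorphic $A$-valued maps. Then $u$ is holomorphic into every $B_k$ by induction, hence into $A$.

The group $G$ acts on $H$ on the right by $a^g=g^{-1}ag+Lg$. We have $L(xg)=(Lx)^g$, and $\Omega$ is the orbit of $0$.

The map $L:G\to\Omega$ has local holomorphic sections. Near $0$, use the series of [P1, Thm. 2.2], which converges uniformly in $B_0$, together with regularity. Elsewhere, translate by $G$.

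### Holomorphic bundles

A holomorphic bundle is a finitely generated projective right $A$-module with a $\delta$-connection. Put $E_a=(A,\delta+a)$ and $\mathcal O=E_0$. The spaces $\operatorname{Hom}(E,F)$ and $\operatorname{Ext}^1(E,F)$ are the kernel and cokernel of the induced operator on $\operatorname{Hom}_A(E,F)$. Put $H^i(E)=\operatorname{Ext}^i(\mathcal O,E)$. We use the following known facts.

**(F1)** ([R]; [P1, Lemma 2.15].) A nonzero finitely generated projective module is a sum of copies of one basic module. It has an integer degree and a positive rank, with $\operatorname{rk}E\equiv\theta\deg E\pmod{\mathbb Z}$ and $\operatorname{rk}(eA)=\operatorname{tr}e$. Every number in $(0,1)\cap(\mathbb Z+\mathbb Z\theta)$ is the trace of an idempotent. Idempotents of equal trace are conjugate under $G$.

In particular, a nonzero bundle of rank less than $1$ has nonzero degree, and its degree determines its rank.

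**(F2)** ([P2, §1].) Holomorphic bundles form an abelian category, on which rank and degree are additive. Every object is a finite sum of indecomposables, and each indecomposable is an iterated self-extension of a standard bundle. Also, $a\in\Theta$ if and only if $E_a$ is decomposable [P1, proof of Thm. 2.17].

**(F3)** ([PS, §2]; [P2, §2].) Every basic module carries standard connections, and adding a scalar to one gives another. The Riemann–Roch formula is
$$\dim\operatorname{Hom}(E,F)-\dim\operatorname{Ext}^1(E,F)=\operatorname{rk}E\deg F-\operatorname{rk}F\deg E .$$
If $E,F$ are standard and $\deg E/\operatorname{rk}E<\deg F/\operatorname{rk}F$, then $\operatorname{Hom}(F,E)=0=\operatorname{Ext}^1(E,F)$. These vanishings pass to iterated extensions.

**(F4)** (Connes [C].) For every idempotent $e\in A$,
$$\operatorname{tr}(e\,\bar\delta e\,\delta e)-\operatorname{tr}(e\,\delta e\,\bar\delta e)=\kappa\deg(eA).$$
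To check the normalization, note that the left side is the trace of the curvature. On a standard module of slope $\mu$, the curvature is $[\frac{d}{dx}+2\pi i\bar\tau\mu x,\ \frac{d}{dx}+2\pi i\tau\mu x]=\kappa\mu$.

Call a bundle *positive* or *negative* if all its indecomposable summands have degree of that sign. A bundle of rank less than $1$ is positive exactly when $H^1=0$, and negative exactly when $H^0=0$.

For $a\in\Theta$, these facts give $E_a=E^+\oplus E^-$, with $E^+$ positive, $E^-$ negative, and both nonzero. Put $m(a)=\deg E^+$. By (F3),
$$m(a)=\dim\ker(\delta+a+z)\tag{1}$$
for every $z\in\mathbb C$. Hence $\Theta_m=\{a:m(a)=m\}$ and $\Theta=\bigsqcup_{m\geq1}\Theta_m$.

Put $m(a)=0$ on $\Omega$, and fix $z\notin\Lambda$ from now on. Then (1) holds on all of $H$. Therefore $m(a)$ is $G$-invariant and upper semicontinuous, and the sets $\{m(a)\ge k\}$ meet finite-dimensional affine subspaces in analytic sets. Put $\Sigma=\bigcup_{m\ge2}\Theta_m$, a closed set.

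For an idempotent $e$, let $H_e$ be the affine space $\{a\in H:\partial_ae=0\}$. Thus $\mathcal H_r=\bigcup_{\operatorname{tr}e=r}H_e$.

## 3. The stratification

Let $a_0\in\Theta_m$. Write $E^+=eA$ and $E^-=fA$, where $f=1-e$ and $\partial_{a_0}e=0$. By (F3), $\partial_{a_0}$ is surjective on $eAf$. It is injective on $fAe$, with cokernel of dimension $m$. Choose $W$ with
$$fAe=\partial_{a_0}(fAe)\oplus W .$$

**Proposition 1.** *On a neighbourhood $O$ of $a_0$ in $H$ there are holomorphic maps $g:O\to G$, $c:O\to H_e$ and $w:O\to W$ such that*
$$a^{g(a)}=c(a)+w(a).\tag{2}$$
*For small $\phi\in W$, we have $(g,c,w)(a_0+\phi)=(1,a_0,\phi)$. On $O$ we have $m(a)\le m$, with equality exactly when $w(a)=0$.*

*Proof.* Let $\Xi$ be a closed complement of the kernel of $\partial_{a_0}$ in $eB_1f\oplus fB_1e$. Then $(\xi,w)\mapsto\partial_{a_0}\xi-w$ is an isomorphism
$$\Xi\oplus W\to eB_0f\oplus fB_0e .$$
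Split $b=a-a_0$ into its diagonal part $b'=ebe+fbf$ and its off-diagonal part $b''$. Put $\beta=b'+b''\xi-\xi w$, which is diagonal, and consider the off-diagonal equation
$$\partial_{a_0}\xi-w+b''+b'\xi-\xi\beta=0 .$$
By the implicit function theorem it has a unique small solution $(\xi,w)$, holomorphic in small $b\in B_0$. For $b=\phi\in W$ the solution is $(0,\phi)$. By regularity, $\xi$ is a holomorphic $A$-valued function of $a\in H$.

The equation and the definition of $\beta$ give
$$\partial_{a_0}\xi+b(1+\xi)=(1+\xi)(\beta+w).$$
This is (2) with $g=1+\xi$ and $c=a_0+\beta$. Taking traces gives $\operatorname{tr}c=0$, so $c\in H_e$.

Let $F^+$ and $F^-$ be $eA$ and $fA$ with the connection $\delta+c$. Since $w\in fAe$, there is an exact sequence
$$0\to F^-\to E_{c+w}\to F^+\to0 .$$
Shrink $O$ so that the following open conditions hold:
$$m(a)\le m,\qquad H^1(F^+)=H^0(F^-)=0,\qquad fAe=\partial_c(fAe)\oplus W .$$
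Then $F^+$ is positive and $F^-$ is negative. So $w=0$ implies $m(a)=m$.

Conversely, suppose $m(a)=m$, and let $P$ be the positive summand of $E_{c+w}$. Let $N$ and $C$ be the kernel and cokernel of $P\to F^+$. Both have rank less than $1$, and $\deg N=\deg C$ because $\deg P=\deg F^+$.

Since $N$ embeds in $F^-$, we have $H^0(N)=0$, so $\deg N\le0$. Since $C$ is a quotient of $F^+$, we have $\operatorname{Hom}(C,\mathcal O)=0$, so $\deg C\ge0$. Both degrees therefore vanish, and (F1) gives $N=C=0$.

The sequence thus has a holomorphic splitting $e+\psi$ with $\psi\in fAe$. This means $\partial_c\psi+w=0$, which forces $w=0$. ∎

**Proof of Theorem B(1).** The differential $\ell=dw_{a_0}$ is a projection onto $W$. The map
$$\Phi(b)=b+w(a_0+b)-\ell(b)\tag{3}$$
is a local biholomorphism of $B_0$. Both $\Phi$ and $\Phi^{-1}$ differ from the identity by maps into $W$. Hence $\Phi$ restricts to a local biholomorphism of $H$. Since $\ell(\Phi(b))=w(a_0+b)$, this chart identifies $\Theta_m$ with $\ker\ell$. So $\Theta_m$ is a submanifold of codimension $m$.

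Now let $e$ be any idempotent of trace $\{m\theta\}$. Riemann–Roch for $eA$ gives $m(a)\ge m$ on $H_e$. Equality occurs: put sums of standard connections on $eA$ and $(1-e)A$, and subtract a scalar to make the trace zero.

On any complex line in $H_e$ through a point of $\Theta_m$, the analytic set $\{m(a)>m\}$ is discrete. Therefore $H_e\cap\Theta_m$ is nonempty, path connected and dense in $H_e$. This gives $\Theta_m\subset\mathcal H_{\{m\theta\}}\subset\overline{\Theta_m}$.

Finally, every $G$-orbit in $\Theta_m$ meets $H_e$ by (F1). Since $G$ is connected, so is $\Theta_m$. ∎

## 4. Irreducibility

Call a finite-dimensional subspace $V\subset H$ *full at $a$* if $V+\partial_aA=H$. Since $\partial_a$ is Fredholm, this is an open condition on $a$, and it holds for some $V$. It persists when $V$ is enlarged. So every compact subset $K$ of a finite-dimensional subspace lies in some $V$ that is full along $K$.

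Let $V^\circ\subset V$ be the open set where $V$ is full. The space $\partial_aA$ is tangent to the $G$-orbit of $a$, so $V^\circ$ is transverse to every $\Theta_m$. Hence $\Sigma\cap V^\circ$ is an analytic subset of $V^\circ$ of codimension at least two.

**Lemma 2.**

*(a) $\Theta_1$ is dense in $\Theta$.*

*(b) $H\setminus\Sigma$ is connected and simply connected.*

*(c) Every holomorphic map $F:H\setminus\Sigma\to A$ extends holomorphically to $H$.*

*Proof.* The operator $(\delta+z)^{-1}$ lies in the third Schatten class. So
$$D(a)={\det}_3\big(1+(\delta+z)^{-1}a\big)$$
is entire [S, Ch. 9], and $D(0)=1$. By (1), its zero set is $\Theta$.

(a) Given $a\in\Theta$, choose $V\ni a$ full at $a$. Near $a$, the set $\Theta\cap V$ has pure codimension one, while $\Sigma\cap V$ has codimension at least two.

(b) Every loop in the open set $H\setminus\Sigma$ is homotopic to a polygonal one. Choose $V$ containing the convex hull of the polygon and full along it. Let $N\subset V^\circ$ be a convex open neighbourhood of the hull. Removing an analytic set of complex codimension at least two leaves $N$ connected and simply connected, so the loop contracts. Applying the same argument to a segment proves connectedness.

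(c) Let $a_0\in\Sigma$. The function $\zeta\mapsto D(a_0+\zeta a_0)$ is not identically zero. So there is $\varepsilon>0$ such that $a+\zeta a_0\in\Omega$ whenever $|\zeta|=\varepsilon$ and $a$ is near $a_0$. The map
$$\tilde F(a)=\frac1{2\pi i}\oint_{|\zeta|=\varepsilon}F(a+\zeta a_0)\frac{d\zeta}\zeta$$
is holomorphic near $a_0$.

For such an $a\notin\Sigma$, choose $V$ containing the disc $\{a+\zeta a_0:|\zeta|\le\varepsilon\}$ and full along it. Each Fourier coefficient of $F$ extends across $\Sigma\cap V^\circ$ by the second Riemann extension theorem. The mean value property then gives $\tilde F(a)=F(a)$. ∎

Near $a_0\in\Theta_1$, write $W=\mathbb C\phi$ and $w(a)=\lambda(a)\phi$. Then $\lambda$ is a coordinate in the chart (3), and $\Theta\cap O=\{\lambda=0\}$.

**Lemma 3.** *Near $a_0\in\Theta_1$, the function $D/\lambda$ is holomorphic and nowhere zero. On $\Sigma$ we have $dD=0$.*

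*Proof.* Let $a_0\in\Theta_m$ and $T=\delta+a_0+z$. Taking a Schur complement writes $D$ near $a_0$ as a nowhere vanishing function times the determinant of a holomorphic $m\times m$ matrix. This matrix vanishes at $a_0$. Its derivative in a direction $b$ is the map $\ker T\to\operatorname{coker}T$ induced by $b$. The second assertion follows.

Let $m=1$, and let $u\in eA$ span $\ker T$. If $dD_{a_0}(\phi)=0$, then $\phi u=Tu'$ for some $u'\in fA$. Since $\phi u'=0$, we get $(T+\varepsilon\phi)(u-\varepsilon u')=0$. But $a_0+\varepsilon\phi\in\Omega$ for small $\varepsilon\ne0$, by Proposition 1. This contradiction shows that $D$ vanishes to exactly first order along $\lambda=0$. ∎

**Proof of Theorem B(2).** Section 5 constructs $\Delta$ as $e^QD$ with $Q$ entire, so it suffices to argue with $D$. The first sentence follows from Lemmas 2(a) and 3.

Suppose $\Theta=Z_1\cup Z_2$, where the $Z_i$ are closed and locally defined by holomorphic equations. One of them contains a nonempty open subset of $\Theta_1$. By the identity theorem it contains the connected manifold $\Theta_1$, and hence its closure $\Theta$. So $\Theta$ is irreducible and its ideal is prime.

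If an entire function $F$ vanishes on $\Theta$, then $F/D$ is holomorphic on $H\setminus\Sigma$ by Lemma 3. It is entire by Lemma 2(c). ∎

## 5. The function $\Delta$

### The inverse of $L$ near $\Theta_1$

Keep the notation near $a_0\in\Theta_1$, and put $s=\lambda e+f$. Since $\partial_ce=0$, for $\lambda\ne0$ we have
$$(c+\phi)^s=c+\lambda\phi .$$
In particular $a_0+\phi$ lies in the orbit of $a_0+\varepsilon\phi$, hence in $\Omega$. After shrinking $O$, we can choose a holomorphic $y:O\to G$ with $Ly(a)=c(a)+\phi$. By (2),
$$x=y\,(\lambda e+f)\,g^{-1}\quad\text{satisfies}\quad Lx(a)=a\ \text{ on }O\cap\Omega. \tag{4}$$
Here $y$ and $g$ are holomorphic and invertible on all of $O$. Moreover,
$$\deg(eA)=1,\qquad\operatorname{tr}e=\theta.\tag{5}$$

### A closed one-form

Write $d$ for the exterior derivative on $H$, and put $\bar Lx=x^{-1}\bar\delta x$. For a holomorphic $A^\times$-valued map $x$, define
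$$\alpha(x)=\operatorname{tr}\big(\bar Lx\cdot d(Lx)\big).$$
With $\eta=dx\,x^{-1}$, we have
$$d(Lx)=x^{-1}(\delta\eta)x,\qquad d(\bar Lx)=x^{-1}(\bar\delta\eta)x.\tag{6}$$
The bilinear form $\operatorname{tr}(\bar\delta\eta_1\,\delta\eta_2)$ is symmetric, by integration by parts. Hence $d\alpha(x)=0$.

For two such maps $x,y$, we claim that
$$\alpha(xy)=\alpha(x)+\alpha(y)+d\operatorname{tr}\big(Lx\cdot(\bar\delta y)y^{-1}\big).\tag{7}$$
Put $a=Lx$, $a'=\bar Lx$, $\eta=dy\,y^{-1}$ and $k=(\bar\delta y)y^{-1}$. Then
$$\bar L(xy)=y^{-1}(a'+k)y,\qquad dL(xy)=y^{-1}(da+\partial_a\eta)y,\qquad\alpha(y)=\operatorname{tr}(k\,\delta\eta).$$
Therefore
$$\alpha(xy)-\alpha(x)-\alpha(y)=\operatorname{tr}(k\,da)+\operatorname{tr}(a'\partial_a\eta)+\operatorname{tr}(k[a,\eta]).$$
Since $\partial_aa'=\bar\delta a$, the last two terms add up to $\operatorname{tr}\big(a(\bar\delta\eta+[\eta,k])\big)=\operatorname{tr}(a\,dk)$. This proves (7).

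Now let $x$ be a local section of $L$ over $\Omega$. It is unique up to a scalar function, which does not affect $\bar Lx$. So $\omega=-\alpha(x)/\kappa$ is a well-defined closed holomorphic one-form on $\Omega$. Explicitly,
$$\omega_a(b)=-\frac1\kappa\operatorname{tr}(b\,\bar Lx),\qquad\text{where } Lx=a.\tag{8}$$

**Lemma 4.** *The form $\omega-dD/D$ extends holomorphically across $\Theta_1$.*

*Proof.* Use the section (4), and write $\equiv$ for equality modulo forms holomorphic on $O$. Since $L(ys)=c+\lambda\phi$ is holomorphic on $O$, two applications of (7) give
$$\alpha(x)\equiv\alpha(ys)\equiv\alpha(s)+d\operatorname{tr}\big((c+\phi)(\bar\delta s)s^{-1}\big).$$
Put $I=\operatorname{tr}(e\,\bar\delta e\,\delta e)$ and $J=\operatorname{tr}(e\,\delta e\,\bar\delta e)$. By (F4) and (5), $I-J=\kappa$.

The elements $\delta e$ and $\bar\delta e$ are off-diagonal. We have
$$Ls=(1-\lambda^{-1})\,e\,\delta e+(\lambda-1)\,f\,\delta e,$$
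and similarly for $\bar Ls$. Hence
$$\alpha(s)=\big[(1-\lambda^{-1})I+(\lambda^{-1}-\lambda^{-2})J\big]d\lambda .$$

The polar part of $(\bar\delta s)s^{-1}$ is $-\lambda^{-1}f(\bar\delta e)e$. Also $\phi f=0$, and $\partial_ce=0$ gives $ecf=e\,\delta e$. Therefore
$$d\operatorname{tr}\big((c+\phi)(\bar\delta s)s^{-1}\big)\equiv d(-J/\lambda)=J\lambda^{-2}d\lambda .$$
The double poles cancel, leaving $\alpha(x)\equiv-\kappa\,d\lambda/\lambda$. So $\omega\equiv d\lambda/\lambda\equiv dD/D$ by Lemma 3. ∎

By Lemma 2(b), $\omega-dD/D=dQ$ for a holomorphic function $Q$ on $H\setminus\Sigma$ with $Q(0)=0$. By Lemma 2(c), $Q$ is entire. Define $\Delta=e^QD$. Then
$$\Delta(0)=1,\qquad\Delta^{-1}(0)=\Theta,\qquad d\Delta/\Delta=\omega .$$
In particular, $\Delta$ does not depend on $z$.

**Proof of Theorem A(3).** The inequality is strict on $\Theta$. For $x\in G$, put
$$S(x)=\tfrac12\|Lx\|_2^2-\kappa\log|\Delta(Lx)| .$$
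Along a smooth path in $G$, write $\eta=\dot xx^{-1}$ and $\rho=xx^*$. We have
$$x\big((Lx)^*+\bar Lx\big)x^{-1}=(\bar\delta\rho)\rho^{-1}.$$
So (6) and (8) give
$$\dot S=\operatorname{Re}\operatorname{tr}\big((\bar\delta\rho)\rho^{-1}\,\delta\eta\big).$$

Take the polar decomposition $x=e^hu$, with $h=h^*\in A$ and $u$ unitary. The unitary parts of a polygonal path from $1$ to $x$ form a piecewise smooth path from $1$ to $u$. On this path $\rho=1$, so $S(u)=S(1)=0$.

Along the path $e^{th}u$, Duhamel's formula gives
$$\dot S=\int_0^{2t}\operatorname{tr}\big(e^{rh}(\delta h)^*e^{-rh}\delta h\big)\,dr=\int_0^{2t}\big\|e^{-rh/2}(\delta h)e^{rh/2}\big\|_2^2\,dr .$$
Thus $S(x)\ge0$, with equality exactly when $h$ is a scalar. ∎

**Proof of Theorem A(2).** Let $\mu_j$ be the eigenvalues of $(\delta+z)^{-1}a$, counted with algebraic multiplicity. Then
$$D(ta)=\prod_j(1+t\mu_j)\exp\big(-t\mu_j+\tfrac12t^2\mu_j^2\big).$$
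The function $t\mapsto\Delta(ta)$ has the same zeros with the same multiplicities. By A(3) its order is at most two. Hadamard's factorization theorem shows that $Q(ta)$ is a polynomial in $t$ of degree at most two.

Since $\log D(ta)=O(t^3)$, this polynomial is the second-order Taylor polynomial of $\log\Delta(ta)$. A local section of $L$ satisfies $\bar Lx(ta)=t\,\bar\delta\delta^{-1}a+O(t^2)$. Formula (8) now gives $Q(a)=-\frac1{2\kappa}\operatorname{tr}(a\,\bar\delta\delta^{-1}a)$. ∎

## 6. The global exponential

**Proof of Theorem A(1).** Let $O\subset H\setminus\Sigma$ be open and connected. Call a holomorphic map $x:O\to A$ *normalized* if on $O\cap\Omega$ it is invertible and satisfies
$$Lx(a)=a,\qquad\operatorname{tr}(x^{-1}dx)=\theta\,d\Delta/\Delta.\tag{9}$$

Normalized maps exist near every point of $H\setminus\Sigma$. Near a point of $\Omega$, start with any local section $x$. Near a point of $\Theta_1$, start with (4). In the latter case (5) gives
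$$\operatorname{tr}(x^{-1}dx)=\operatorname{tr}(y^{-1}dy)+\theta\,\frac{d\lambda}{\lambda}-\operatorname{tr}(g^{-1}dg).$$
In both cases $\operatorname{tr}(x^{-1}dx)-\theta\,d\Delta/\Delta$ is a closed holomorphic form near the point. Writing it as $d\varphi$, we obtain the normalized map $e^{-\varphi}x$.

Two normalized maps on $O$ differ by a locally constant scalar on $O\cap\Omega$. By the identity theorem they differ by a single nonzero constant on $O$. Lemma 2(b) and the monodromy theorem therefore give a normalized map $X$ on $H\setminus\Sigma$ with $X(0)=1$.

Put $Y=\Delta X^{-1}$ on $\Omega$. It extends across $\Theta_1$ by (4) and Lemma 3, because
$$\lambda(\lambda e+f)^{-1}=e+\lambda f .$$
By Lemma 2(c), both $X$ and $Y$ are entire. The stated identities hold on $\Omega$, and hence everywhere by density.

Finally, $L(cU_vX(a))=\iota(v)+a$. By Polishchuk's theorem, the map in A(1) is a bijection. Its inverse is holomorphic: $v$ and $a$ are read off from $Lx$, and $c=\operatorname{tr}(U_v^{-1}xY(a))/\Delta(a)$. ∎

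We next recall the definition of $\operatorname{Exp}_l$. For $\mathbf v=(v_1,\dots,v_n)\in(\mathbb Z^2)^n$, put
$$M_{\mathbf v}(\zeta)=\sum_{\sigma\in S_n}\Big(\prod_{j=1}^n\frac{\zeta_{\sigma(j)}}{\zeta_{\sigma(1)}+\dots+\zeta_{\sigma(j)}}\Big)U_{v_{\sigma(1)}}\cdots U_{v_{\sigma(n)}} .$$
This rational function is regular at $\iota(\mathbf v)=(\iota(v_1),\dots,\iota(v_n))$ by [P1, Prop. 1.7]. Then
$$\operatorname{Exp}_l(\tau,h)=\sum_{n\ge0}\frac{t^n}{n!}\sum_{\mathbf v}h_{v_1}\cdots h_{v_n}M_{\mathbf v}(\iota(\mathbf v)).$$

**Proof of Theorem A(4).** At most one $Z\in1+tA[[t]]$ satisfies
$$\delta Z=tZ\,\delta h,\qquad\operatorname{tr}\log Z=t\operatorname{tr}h.\tag{10}$$
Indeed, the first equation fixes $Z$ up to a factor in $1+t\mathbb C[[t]]$, and the second fixes that factor. By (9), the series $e^{t\operatorname{tr}h}\Delta(ta)^{-\theta}X(ta)$ satisfies (10).

The series $\operatorname{Exp}_l$ satisfies the first equation by [P1, Thm. 1.10]. We prove the second by polarization, first for finitely supported $h$.

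Fix $\mathbf v$, and adjoin central variables $\epsilon_1,\dots,\epsilon_n$ with $\epsilon_j^2=0$. Put
$$k=\sum_j\epsilon_jU_{v_j},\qquad Z_\zeta=\sum_{I\subset\{1,\dots,n\}}\Big(\prod_{j\in I}\epsilon_j\Big)M_{\mathbf v_I}(\zeta_I),$$
where $\mathbf v_I$ and $\zeta_I$ are the subtuples indexed by $I$. The polarized identity is $\operatorname{tr}\log Z_\zeta=\operatorname{tr}k$ at $\zeta=\iota(\mathbf v)$.

Suppose first that no nonempty subsum of the $\zeta_j$ vanishes. Let $\nu$ be the $A$-linear derivation with $\nu\epsilon_j=\zeta_j\epsilon_j$. Sorting permutations by their last entry gives $\nu Z_\zeta=Z_\zeta\,\nu k$. Hence
$$\nu\big(\operatorname{tr}\log Z_\zeta-\operatorname{tr}k\big)=0 .$$
Since $\nu$ is injective on elements without constant term, $\operatorname{tr}\log Z_\zeta=\operatorname{tr}k$. Letting $\zeta\to\iota(\mathbf v)$ proves the polarized identity.

The formula in A(4) therefore holds for finitely supported $h$. The coefficients of its right side are continuous homogeneous polynomials in $h\in A$, and Fourier series converge absolutely in $A$. Expanding these polynomials multilinearly proves the formula for all $h$.

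The formula shows that the series converges in $A$ on every disc about $0$ where $\Delta(ta)\ne0$. Now let $t_0$ be a zero of $\Delta(ta)$ of smallest modulus, and let $n\ge1$ be its order. The entire function $\operatorname{tr}X(ta)$ equals $1$ at $0$, so it has some finite order $j\geq 0$ at $t_0$. The trace of the series is then $(t-t_0)^{j-n\theta}$ times a function holomorphic and nonzero at $t_0$. The exponent is irrational, so $t_0$ is a branch point and the radius is exactly $|t_0|$.

Finally, $\Delta(ta)=0$ exactly when $-1/t$ is an eigenvalue of the compact operator $(\delta+z)^{-1}a$. ∎

## 7. The distance to the strata

**Proof of Theorem B(3).** Every direct summand of the right module $A$ has the form $pA$ for a self-adjoint projection $p\in A$. For such $p$, (F4) reads
$$\|(1-p)\delta p\|_2^2-\|p\,\delta p\|_2^2=\kappa\deg(pA).\tag{11}$$

Let $a\in\Theta_m$, and write $E^+=pA$. Since $\delta+a$ preserves $pA$, we have $(1-p)ap=-(1-p)\delta p$. Thus
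$$\|a\|_2^2\ge\|(1-p)ap\|_2^2=m\kappa+\|p\,\delta p\|_2^2\ge m\kappa.\tag{12}$$

To attain the bound, apply Proposition 1 at a point of $\Theta_m$, and take any point of $O\cap\Omega$. At that point $E_{c+w}\cong\mathcal O$ contains the subbundle $fA$ of degree $-m$. So there is a projection $p$ with $\deg(pA)=-m$ and $(1-p)\delta p=0$.

Put $a=\delta p$. By (11), $\|a\|_2^2=m\kappa$. Since $pa=a$ and $ap=0$, we get $\partial_ap=0$. Thus $E_a$ has the summand $(1-p)A$ of degree $m$, so $m(a)\ge m$. Inequality (12), applied to the stratum containing $a$, forces $m(a)=m$. ∎

**Example.** For this projection, $L\big(1-t(1-p)\big)=t\,\delta p$. Equations (8) and (10) give
$$\Delta(t\,\delta p)=\big((1-t)e^t\big)^m,\qquad \operatorname{Exp}_l(\tau,p-\operatorname{tr}p)=(1-t)^{-\{m\theta\}}\big(1-t(1-p)\big).$$
Hence $X(t\,\delta p)=e^{m\theta t}(1-t)^{\lfloor m\theta\rfloor}\big(1-t(1-p)\big)$, which is entire, as Theorem A requires.

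## 8. Finite-dimensional sections

**Proposition 5.**

*(a) For a residual set of $(b_1,\dots,b_n)\in H^n$, the span $V$ is transverse to every $\Theta_m$. For such $V$, the set $\mathcal H_{\{m\theta\}}\cap V$ lies in an analytic set of codimension at least $m$. Moreover, $\Theta_1\cap V$ is dense in $\Theta\cap V$, and $\Delta|_V$ is reduced.*

*(b) Let $K\subset\Theta$ be a nonempty compact set contained in a finite-dimensional subspace. There is a finite-dimensional $V_1\supset K$ such that, for every finite-dimensional $V\supset V_1$, exactly one irreducible component of $\Theta\cap V$ meets $K$.*

*Proof.* (a) The locally closed set $\Theta_m$ is a countable union of closed subsets $C$ of $H$. The space $\mathbb C^n\setminus\{0\}$ is a countable union of compact sets $T$. Consider the condition that $t\mapsto\sum t_jb_j$ is transverse to $\Theta_m$ at all points of $T$ mapping into $C$. This is an open condition on $(b_j)$.

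It is also dense. Given $(b_j)$, choose $V'$ containing the $b_j$ and full along the image of $T$. Then apply the parametric transversality theorem to the submersion $(V')^n\times(\mathbb C^n\setminus\{0\})\to V'$ and the submanifold $\Theta_m\cap(V')^\circ$.

Baire's theorem gives the first assertion. The others follow from the inclusion $\mathcal H_{\{m\theta\}}\subset\{m(a)\ge m\}$ and Lemma 3.

(b) Choose $V_0\supset K$ full along $K$. Only finitely many irreducible components $Z_i$ of $\Theta\cap V_0$ meet $K$. Each has codimension one and meets $V_0^\circ$, so it contains a point $p_i\in\Theta_1$.

The charts (3) differ from the identity by maps into finite-dimensional spaces. Since $\Theta_1$ is connected, the $p_i$ therefore lie on a path $\Gamma\subset\Theta_1$ contained in a finite-dimensional subspace. Choose $V_1\supset V_0\cup\Gamma$ full along $\Gamma$.

For $V\supset V_1$, the path $\Gamma$ lies in the smooth locus of $\Theta\cap V$. It therefore meets exactly one irreducible component. Let $Z$ be any component of $\Theta\cap V$ that meets $K$. Then $Z\cap V_0$ has pure codimension one in $V_0$ and meets $K$, so it contains some $Z_i$. Hence $Z$ meets $\Gamma$, and $Z$ is that component. ∎

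## References

Numbering in [P1], [P2] and [PS] follows the arXiv versions.

[AB] M. F. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London A 308 (1983).

[C] A. Connes, *C\*-algèbres et géométrie différentielle*, C. R. Acad. Sci. Paris 290 (1980).

[D] S. K. Donaldson, *Anti self-dual Yang–Mills connections over complex algebraic surfaces and stable vector bundles*, Proc. London Math. Soc. 50 (1985).

[DKL] L. Dąbrowski, T. Krajewski, G. Landi, *Some properties of non-linear σ-models in noncommutative geometry*, arXiv:hep-th/0003099.

[FGK] A. Fathi, A. Ghorbanpour, M. Khalkhali, *The curvature of the determinant line bundle on the noncommutative two torus*, arXiv:1410.0475.

[P1] A. Polishchuk, *Analogues of the exponential map associated with complex structures on noncommutative two-tori*, Pacific J. Math. 226 (2006); arXiv:math/0404056.

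[P2] A. Polishchuk, *Classification of holomorphic vector bundles on noncommutative two-tori*, Doc. Math. 9 (2004); arXiv:math/0308136.

[PS] A. Polishchuk, A. Schwarz, *Categories of holomorphic vector bundles on noncommutative two-tori*, Comm. Math. Phys. 236 (2003); arXiv:math/0211262.

[PW] A. M. Polyakov, P. B. Wiegmann, *Goldstone fields in two dimensions with multivalued actions*, Phys. Lett. B 141 (1984).

[Q] D. Quillen, *Determinants of Cauchy–Riemann operators over a Riemann surface*, Funct. Anal. Appl. 19 (1985).

[R] M. A. Rieffel, *The cancellation theorem for projective modules over irrational rotation C\*-algebras*, Proc. London Math. Soc. 47 (1983).

[S] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Amer. Math. Soc., 2005.
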